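\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\un}{\mathrm{un}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\title{Irreducibility of $M_{g,n}(G/P,\beta)$ in positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X=G/P$ be a complex flag variety of dimension $N\ge1$, let $\beta\in A_1(X)$ be an effective class, and let $C$ be a smooth connected projective curve of genus $g$. The morphisms $C\to X$ of class $\beta$ form a scheme $\Mor_\beta(C,X)$ of expected dimension
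$$\chi(\beta)=c_1(\beta)+N(1-g),\qquad c_1(\beta)=-K_X\cdot\beta .$$
Allowing base points gives a projective variety $Q_\beta$, Drinfeld's space of quasimaps. Letting $C$ vary and marking $n$ points gives the open subset $M_{g,n}(X,\beta)$ of the space $\overline M_{g,n}(X,\beta)$ of stable maps. Thomsen \cite{Th}, and independently Kim and Pandharipande \cite{KP}, proved that $\overline M_{0,n}(X,\beta)$ is irreducible. In positive genus the space of stable maps is connected \cite{KP} but usually reducible \cite{PP}, and even $\Mor_\beta(C,X)$ can be reducible or too large when $\beta$ is small.

In this paper we determine, for every $X$ and every $g\ge1$, how large $\beta$ has to be, up to a factor $2$ and an additive constant. The size of $\beta$ is measured by a rational number $\sigma(\beta)$, which is computed from the root system and does not depend on $g$ or $C$ (Definition \ref{sigma}). Theorem \ref{main} says the following for every curve $C$.
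\begin{itemize}
\item If $\sigma(\beta)\ge 2g+2N$, then $Q_\beta$, $\Mor_\beta(C,X)$ and $M_{g,n}(X,\beta)$ are irreducible of the expected dimension.
\item If $\sigma(\beta)<g-N^2$, then the dimension of $Q_\beta$ is larger than expected.
\end{itemize}
For projective space $\sigma$ is the degree, and $g$ and $2g$ are the familiar bounds from the theory of special divisors. Neither coefficient of $g$ can be improved, and between the two bounds the answer can depend on the curve (Remark \ref{sharp}).

The first condition holds as soon as each degree $d_\alpha$ of $\beta$ is at least $2(g+N)\dim G/P_\alpha$, where $P_\alpha$ is the corresponding maximal parabolic subgroup. No relation between the different degrees is needed. When $X\ne\PP^1$ has Picard number one, we find an explicit number $a(X)$ such that the least degree bound for $\Mor_d(C,X)$ which is valid for all $C$ lies between $a(X)(g-1)-12$ and $\lceil 2a(X)(g+N)\rceil$.

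The closest earlier result is due to Holla \cite{Ho}, building on Harder \cite{Ha}. It applies to the flag bundles of any $G$-bundle. It gives irreducibility when $\beta$ is sufficiently large on every non-trivial character of $P$ which is a non-negative combination of simple roots. For $G/B$ this confines $\beta$ to a translate of the dominant chamber. For Grassmannians, irreducibility in large degree is due to Bertram, Daskalopoulos and Wentworth \cite{BDW}. Popa and Roth \cite{PR} extended it to all Grassmann bundles, effectively in the case of stable bundles. Rasul and Sebastian \cite{RS} treat two-step flags when one degree is much larger than the other. In genus one, explicit and often optimal bounds were found by Brugui\`eres \cite{Br} for Grassmannians, and by Pasquier and Perrin \cite{PP} for minuscule and most adjoint varieties. Our additive constants are not optimal, and in those genus one cases the earlier bounds are better. We also do not determine the exact threshold for an individual pair $(X,C)$.

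The proof has two parts. We first show that a large family of obstructed maps is made up of very movable curves in proper subvarieties of $C\times X$. This follows the principle that such families come from subvarieties with large Fujita invariant, as in Lehmann, Riedl and Tanimoto \cite{LRT}. We compare these subvarieties with Schubert varieties by Borel's fixed point theorem, which is also the main tool of \cite{Th}. Curves on Schubert varieties are counted on Bott--Samelson resolutions, as in \cite{Pe}, and an error term is removed by Mori's use of the Frobenius morphism \cite{Mo}. In the second part we descend from large classes to $\beta$, removing one base point at a time. This uses the connectedness method of Fulton and Lazarsfeld \cite{FL} and the genus zero theorem.

\section{Summary on quasimaps}

We may take $G$ semisimple and simply connected. Choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq P$. Let $I$ be the set of simple roots of the Levi subgroup of $P$, and let $\Sigma$ be the set of the remaining simple roots. For $\alpha\in\Sigma$ let $P_\alpha\supseteq P$ be the associated maximal parabolic subgroup. Put $N_\alpha=\dim G/P_\alpha$, and embed $G/P_\alpha\subseteq\PP(V_\alpha)$ by the ample generator of its Picard group.

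The classes $e_\alpha$, $\alpha\in\Sigma$, of the Schubert curves form a basis of $A_1(X)$. We write
$$\beta=\sum d_\alpha e_\alpha,\qquad |\beta|=\sum d_\alpha,\qquad c_\alpha=c_1(e_\alpha).$$
A class is effective if all $d_\alpha\ge0$, and $\beta'\preceq\beta$ means that $\beta-\beta'$ is effective. We assume $g\ge1$ unless we say otherwise. The empty set has dimension $-\infty$.

\subsection{Quasimaps}\label{qm}
Let $H_\alpha$ be the Quot scheme of rank one subsheaves of $V_\alpha\otimes\cO_C$ of degree $-d_\alpha$. A point of $\prod H_\alpha$ defines a rational map from $C$ to $\prod\PP(V_\alpha)$. The points for which this map takes values in $X$ form a closed subset $Q_\beta$, which we give the reduced structure (compare \cite{FM}).

A quasimap is thus a pair $(f,E)$. Here $f:C\to X$ is a morphism of some class $\beta'\preceq\beta$, and the base divisor $E=(E_\alpha)$ is a tuple of effective divisors with $\sum(\deg E_\alpha)e_\alpha=\beta-\beta'$. For fixed $f$ the possible $E$ form an irreducible variety of dimension $|\beta-\beta'|$. If $q=(f,E)$ we write $q+E'$ for $(f,E+E')$.

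For a closed subset $Y\subseteq C\times X$, let $Q_\beta(Y)$ be the set of $(f,E)$ such that the graph of $f$ lies in $Y$. Suppose that $Y_t$, $t\in S$, are the fibres of a closed subset of $S\times C\times X$. The triples $(t,(f,E),x)$ with $x\notin E$ and $(x,f(x))\notin Y_t$ form an open set, and its projection to $S\times Q_\beta$ is open. So the sets $Q_\beta(Y_t)$ form a closed family, and $\dim Q_\beta(Y_t)$ is upper semicontinuous in $t$.

\subsection{Deformations}\label{def}
Let $Y\to C$ be a projective morphism which is smooth along a section, and let $\cN$ be the normal bundle of the section. Near this point, the scheme of sections is cut out by $h^1(\cN)$ equations in a smooth germ of dimension $h^0(\cN)$ \cite[I.2]{Ko}. Its dimension therefore lies between $\deg\cN+(1-g)\operatorname{rk}\cN$ and $h^0(\cN)$.

\begin{lem}\label{interp}
Work in characteristic zero. Let $Y\to C$ be a morphism from a smooth irreducible projective variety, and let $Z$ be an irreducible family of sections. If the evaluation map $Z\times C^{g+1}\to Y^{g+1}$ is dominant, then $H^1(\cN)=0$ for the general member of $Z$.
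\end{lem}

\begin{proof}
Take a general member and general points $x_1,\dots,x_{g+1}$. By generic smoothness $H^0(\cN)\to\bigoplus_j\cN_{x_j}$ is onto. So $\cN(-D)$, where $D=x_1+\dots+x_g$, is generated by global sections at $x_{g+1}$. Hence $\cN$ contains a direct sum of copies of $\cO(D)$ with torsion quotient. Since $D$ is general of degree $g$, we have $H^1(\cO(D))=0$.
\end{proof}

\subsection{Main components}
We call $f$, and any quasimap $(f,E)$, \emph{unobstructed} if $H^1(C,f^*T_X)=0$, and \emph{obstructed} otherwise. This divides $Q_\beta$ into two subsets $Q_\beta^{\un}$ and $Q_\beta^{\ob}$.

\begin{lem}\label{good}
The set $Q_\beta^{\un}$ is open. Each of its connected components is irreducible of dimension $\chi(\beta)$ and meets $\Mor_\beta(C,X)$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the stack of genus $g$ stable maps to $C\times X$ of class $([C],\beta)$. Such a map consists of the graph of a morphism $f:C\to X$ and of rational trees in finitely many fibres over $C$. There is a proper morphism $u:\mathcal G\to\prod H_\alpha$ which replaces each tree by a base point of the same class (apply \cite[Section 7]{PR} to each $\PP(V_\alpha)$). Its image is $Q_\beta$.

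The fibres of $u$ are, on points, products of fibres of evaluation maps $\overline M_{0,1}(X,\beta')\to X$. These maps are $G$-equivariant, hence Zariski locally trivial, and their sources are irreducible by \cite{Th}. So $u$ has connected fibres.

As $T_X$ is globally generated, the trees do not contribute to the first cohomology of its pull-back. Thus $u^{-1}(Q_\beta^{\un})$ is the open substack where this cohomology vanishes, and $Q_\beta^{\un}$ is open. This substack is smooth over the stack of prestable genus $g$ curves with a degree one map to $C$. The latter is smooth and contains $C$ itself as a dense open point, since the nodes can be smoothed independently. So $u^{-1}(Q_\beta^{\un})$ is smooth, and the unobstructed points of $\Mor_\beta(C,X)$ are dense in it. Because $u$ is proper with connected fibres, every connected component of $Q_\beta^{\un}$ is the image of one connected component of this smooth stack. The lemma follows.
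\end{proof}

The closures of the connected components of $Q_\beta^{\un}$ will be called the \emph{main components} of $Q_\beta$. They are $G$-stable, and an unobstructed point lies on exactly one of them.

\subsection{Connectedness}\label{ample}
Fix $x\in C$, and let $\cL_x$ be the restriction to $H_\alpha\times\{x\}$ of the dual of the universal subsheaf. This line bundle is ample. Indeed, adding fixed base points away from $x$ reduces us to the case $d_\alpha\ge2g-1$. Then $H_\alpha$ is the bundle of lines in $V_\alpha\otimes\mathcal F$ over $\operatorname{Pic}^{d_\alpha}C$, where $\mathcal F$ is the direct image of the Poincar\'e bundle trivialized at $x$, and $\cL_x=\cO(1)$. The dual of $\mathcal F$ is ample \cite{FL}, \cite[VII.2]{ACGH}.

We will use this through the following standard fact.

\begin{lem}\label{conn}
Let $\pi:Z\to H$ be a morphism of projective schemes with $Z$ integral. Let $Z_0$ be the preimage of the common zero set of $r$ sections of an ample line bundle on $H$, where $r<\dim\pi(Z)$. If $F\subseteq Z_0$ is closed and $\dim F<\dim Z-r-1$, then $Z_0\setminus F$ is non-empty, connected and dense in $Z_0$.
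\end{lem}

\begin{proof}
We may replace $Z$ by its normalization and the line bundle by a very ample power. Then $Z_0$ is the preimage of a linear subspace of codimension at most $r<\dim\pi(Z)$. So it is non-empty and connected \cite[Theorem 3.3.3]{La}. All its components have dimension at least $\dim Z-r$, which gives the density.

If $Z_0\setminus F$ were disconnected, the components of $Z_0$ would fall into two non-empty groups, with unions $Z_1$ and $Z_2$ such that $\emptyset\ne Z_1\cap Z_2\subseteq F$. The completed local ring of $Z$ at a point of $Z_1\cap Z_2$ is a domain. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA}, the zero set of $r$ elements of its maximal ideal cannot be disconnected by removing a closed set of dimension less than $\dim Z-r-1$. This is a contradiction.
\end{proof}

\section{Flag varieties}\label{flag}

Here we collect what we need about Schubert varieties and define $\sigma$.

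\subsection{Curve classes}
We identify $A_1(X)$ with the coroot lattice modulo the coroots of $I$. For a root $\gamma$, let $[\gamma]$ be the class of $\gamma^\vee$ and let $h(\gamma)$ be the height of $\gamma^\vee$. Let $\rho$ be half the sum of the positive roots, and let $w_I$ be the longest element of the Weyl group of $I$. The positive roots outside the span of $I$ are $N$ in number, and their sum is $\rho+w_I\rho$. Hence
\begin{equation}\label{c1}
c_1([\gamma])=h(\gamma)+h(w_I\gamma),\qquad c_\alpha=1+h(w_I\alpha)\ge2 .
\end{equation}
A positive coroot which involves $\alpha^\vee$ is joined to $\alpha^\vee$ by a chain of coroots, with one simple coroot added at each step. So $h(\gamma)\le N$ for every positive root $\gamma$ outside the span of $I$. The chain leading to $w_I\alpha^\vee$ consists of $c_\alpha-1$ coroots of class $e_\alpha$, so
\begin{equation}\label{mukai}
\sum_{\alpha\in\Sigma}(c_\alpha-1)\le N .
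\end{equation}

\subsection{Schubert varieties}
Let $W^I$ be the set of Weyl group elements which send $I$ to positive roots. For $w\in W^I$ let $X_w$ be the closure of the cell $X_w^\circ=BwP/P$, let $m_w=N-l(w)$ be its codimension, and put
$$R(w)=\{\gamma>0\mid w\gamma<0\}.$$
The classes $[\gamma]$, $\gamma\in R(w)$, are effective and non-zero. Let $U$ be the unipotent radical of $B$. A subgroup $U_w\subseteq U$ acts simply transitively on $X_w^\circ$.

A reduced expression of $w$ gives a $B$-equivariant Bott--Samelson resolution $\widetilde X_w\to X_w$, which factors through $G/B$. We use the following properties, valid in any characteristic \cite{De}, \cite[Chapters 2 and 3]{BK}.
\begin{itemize}
\item $\widetilde X_w$ is a tower of $\PP^1$-bundles and contains $X_w^\circ$ as an open subset. The complement is a union of prime divisors $\partial_\gamma$, $\gamma\in R(w)$, which form a basis of the Picard group.
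\item The line bundle on $G/B$ attached to a dominant weight $\lambda$ pulls back to $\sum\langle\lambda,\gamma^\vee\rangle\partial_\gamma$.
\item The anticanonical class is $\sum(h(\gamma)+1)\partial_\gamma$.
\end{itemize}
These linear equivalences are $U$-equivariant, as $U$ has no non-trivial characters. Let $\cE$ be a $U$-bundle on $C$, possibly trivial, and take a section of $\cE\times^U\widetilde X_w$ which meets the open cell. Its intersection numbers $\mu_\gamma\ge0$ with the divisors $\cE\times^U\partial_\gamma$ will be called its \emph{multiplicities}. Its class in $\cE\times^UX$ and the degree of its normal bundle are
\begin{equation}\label{bs}
\sum\mu_\gamma[\gamma]\qquad\text{and}\qquad\sum\mu_\gamma(h(\gamma)+1).
\end{equation}

\subsection{The number $\sigma$}

\begin{defn}\label{sigma}
For $w\in W^I$ and an effective real class $\beta$, let $\kappa_w(\beta)$ be the maximum of
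\begin{equation}\label{obj}
\sum_{\gamma\in R(w)}\mu_\gamma(h(\gamma)+1)+\Bigl|\beta-\sum_{\gamma\in R(w)}\mu_\gamma[\gamma]\Bigr|
\end{equation}
over all real $\mu_\gamma\ge0$ with $\sum\mu_\gamma[\gamma]\preceq\beta$. Put
$$\delta_w(\beta)=c_1(\beta)-\kappa_w(\beta),\qquad
\sigma(\beta)=\min_{X_w\ne X}\frac{\delta_w(\beta)}{m_w}.$$
\end{defn}

These functions are homogeneous of degree one, and clearly
\begin{equation}\label{mono}
\kappa_w(\beta')+|\beta-\beta'|\le\kappa_w(\beta)\qquad\text{for }0\preceq\beta'\preceq\beta .
\end{equation}

For $\PP^N$ we have $\kappa_w(d)=(l(w)+1)d$, so $\sigma(d)=d$. For the Grassmannian of $r$-planes in $\C^{r+s}$ with $2\le r\le s$, we have $\sigma(d)=d/s$. Indeed, $R(w)$ is a Young diagram in an $r\times s$ rectangle. If $(i,j)$ is a box with $i+j$ maximal, then $\delta_w(d)=(r+s-i-j)d$ and $m_w\le rs-ij\le s(r+s-i-j)$. Equality holds for the $(r-1)\times s$ rectangle, and the empty diagram gives a larger ratio.

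\begin{lem}\label{est}
We have
$$\min_{\alpha\in\Sigma}\frac{d_\alpha}{N_\alpha}\le\sigma(\beta)\le\min_{\alpha\in\Sigma}\frac{(c_\alpha-1)d_\alpha}{N_\alpha}.$$
In particular $\sigma(\beta)=\min d_\alpha/N_\alpha$ when $P=B$.
\end{lem}

\begin{proof}
By \eqref{c1}, $\delta_w(\beta)$ is the minimum of
\begin{equation}\label{cost}
\sum\mu_\gamma(h(w_I\gamma)-1)+\sum b_\alpha(c_\alpha-1)
\end{equation}
over the decompositions $\beta=\sum\mu_\gamma[\gamma]+\sum b_\alpha e_\alpha$ with non-negative coefficients. Let $v=ww_I$, and let $J\subseteq\Sigma$ be the set of simple roots which $v$ keeps positive. There are $m_w$ positive roots which $v$ keeps positive, and each involves a root of $J$. So $m_w\le\sum_JN_\alpha$.

For $\gamma\in R(w)$ the positive root $w_I\gamma$ is made negative by $v$, so it involves a simple root outside $J$. Hence $h(w_I\gamma)-1$ is at least the sum of the $J$-coordinates of $[w_I\gamma]=[\gamma]$. This gives $\delta_w(\beta)\ge\sum_Jd_\alpha$, and the first inequality follows.

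For the second, let $X_w$ be the fibre $P_\alpha/P$ of $X\to G/P_\alpha$. Then $m_w=N_\alpha$. For each $\alpha'\in\Sigma\setminus\{\alpha\}$ the root $w_I\alpha'$ lies in $R(w)$, has class $e_{\alpha'}$, and contributes nothing to \eqref{cost}. So $\delta_w(\beta)\le(c_\alpha-1)d_\alpha$. Finally, $c_\alpha=2$ when $P=B$.
\end{proof}

\section{Curves in subvarieties of $C\times X$}

We now show that the Schubert varieties control the curves in all subvarieties of $C\times X$. Put
$$\kappa^m(\beta)=\max\{\kappa_w(\beta)\mid m_w\ge m\}.$$
The first lemma holds over any algebraically closed field, with $X$ the flag variety of the same type.

\begin{lem}\label{borel}
If $Y\subseteq C\times X$ is closed of codimension $m\le N$, then $\dim Q_\beta(Y)\le\kappa^m(\beta)+N$.
\end{lem}

\begin{proof}
The closure of the $B$-orbit of $Y$ in the Hilbert scheme contains a $B$-fixed point. By the semicontinuity in \ref{qm} we may therefore assume that $Y$ is $B$-stable.

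Let $(f,E)\in Q_\beta(Y)$, and let $X_w^\circ$ be the cell containing the image of the generic point of $C$. Then $C\times X_w\subseteq Y$, so $m_w\ge m$. The map $f$ lifts to $\tilde f:C\to\widetilde X_w$, with multiplicities $\mu_\gamma$. The vector fields coming from $U$ generate $\tilde f^*T_{\widetilde X_w}$ at the generic point. So this bundle contains $\cO^{\oplus l(w)}$ with torsion quotient, and by \eqref{bs}
$$h^0(\tilde f^*T_{\widetilde X_w})\le l(w)+\sum\mu_\gamma(h(\gamma)+1).$$
This bounds the dimension of the family of such $f$. The divisor $E$ contributes $|\beta-\sum\mu_\gamma[\gamma]|$ further parameters. As only finitely many pairs $(w,\mu)$ occur, the lemma follows.
\end{proof}

\begin{lem}\label{frob}
Work over an algebraically closed field of characteristic zero. Let $Y\subseteq C\times X$ be an irreducible closed subvariety of codimension $m$, with a projective resolution $\widetilde Y\to Y$. Take a section of $\widetilde Y\to C$ which meets the open set where the resolution is an isomorphism. If $\beta$ is its class in $X$ and $\cN$ is its normal bundle, then $\deg\cN\le\kappa^m(\beta)$.
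\end{lem}

\begin{proof}
The map $\widetilde Y\to C$ is smooth along the section, because $\widetilde Y$ is smooth. By spreading out and specializing, we may assume that the same data are given over $\overline{\mathbb F}_p$.

Let $F:C'\to C$ be a Frobenius morphism of degree $p^k$, so that $C'$ has genus $g$. The induced section of $C'\times_C\widetilde Y$ has normal bundle $F^*\cN$. Nearby sections are determined by their images in $C'\times_CY$, which has codimension $m$ in $C'\times X$. These images are graphs of maps of class $p^k\beta$. So \ref{def} and Lemma \ref{borel}, applied to $C'$, give
$$p^k\deg\cN+(N-m)(1-g)\le p^k\kappa^m(\beta)+N .$$
Divide by $p^k$ and let $k$ tend to infinity.
\end{proof}

In the opposite direction, every Schubert variety produces a large family of quasimaps.

\begin{lem}\label{exist}
Let $g\ge0$, $w\in W^I$, and let $\mu_\gamma\ge0$, $\gamma\in R(w)$, be integers. There are a $U$-bundle $\cE$ on $C$ and a section of $\cE\times^U\widetilde X_w$ with multiplicities $\mu_\gamma$. If $C=\PP^1$, then $\cE$ is trivial.
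\end{lem}

\begin{proof}
Choose distinct points $x_j\in C$, of which $\mu_\gamma$ carry the label $\gamma$. As $\widetilde X_w$ is covered by affine spaces, there is a map $f_j$ from a Zariski neighbourhood of $x_j$ to $\widetilde X_w$ which leaves $X_w^\circ$ only at $x_j$, where it meets $\partial_\gamma$ transversally at a general point. Shrink the neighbourhood so that it contains no other $x_i$. On the complement of all the $x_j$ take a constant map $f_0$ to $X_w^\circ$.

On overlaps $f_i=u_{ij}f_j$ for unique maps $u_{ij}$ to $U_w$. These form a cocycle, which defines $\cE$, and the $f_j$ glue to the required section. The last statement follows from $H^1(\PP^1,\cO)=0$.
\end{proof}

\begin{prop}\label{lower}
For every Schubert variety $X_w\ne X$,
$$\dim Q_\beta\ge\chi(\beta)-\delta_w(\beta)+(g-1)m_w-N(N-1).$$
\end{prop}

\begin{proof}
Take $\mu_\gamma$ at which \eqref{obj} is maximal, and round them down to integers. There are at most $N-1$ of them, and the coefficient of each in \eqref{obj} is $h(\gamma)+1-|[\gamma]|\le N$. So the value of \eqref{obj} is still at least $\kappa_w(\beta)-N(N-1)$.

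Take $\cE$ and a section as in Lemma \ref{exist}. Define quasimaps to $\cE\times^UX$ as in \ref{qm}, using the vector bundles $\cE\times^UV_\alpha$. Deform the section and add base points. By \ref{def} and \eqref{bs}, this gives a family of such quasimaps, of class $\beta$ and of dimension at least
$$\kappa_w(\beta)-N(N-1)+(N-m_w)(1-g).$$
This is the number in the statement.

Now conjugate the cocycle of $\cE$ by a regular dominant one-parameter subgroup of $T$. We get a family of $U$-bundles $\cE_t$, $t\in\A^1$, with $\cE_1=\cE$ and $\cE_0$ trivial. The spaces of quasimaps form a projective family over $\A^1$. Its fibres over $t\ne0$ are isomorphic to each other, and its fibre over $0$ is $Q_\beta$. The result follows by semicontinuity.
\end{proof}

\section{The obstructed locus}

In this section we bound the dimension of $Q_\beta^{\ob}$. We impose general point conditions on a family of maps until the locus which it sweeps out stops shrinking. It is convenient to do this with generic points, as in the construction of canonical bases in model theory.

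\begin{lem}\label{sweep}
Let $Z\subseteq\Mor_\beta(C,X)$ be an irreducible subvariety which consists of obstructed maps. Then there is an integer $m$ with $1\le m\le N$ such that
$$\dim Z\le\kappa^m(\beta)+(N-m)(1-g)+gm+\binom m2 .$$
\end{lem}

\begin{proof}
Work inside an algebraically closed field of infinite transcendence degree over $\C$. The \emph{locus} of a point over an algebraically closed subfield $K$ is the smallest closed subvariety defined over $K$ which contains it. It is geometrically irreducible, and its dimension is the transcendence degree of the point over $K$.

Let $f$ be a generic point of $Z$. Let $x_1,x_2,\dots$ be independent generic points of $C$ over $\C(f)$, and put $p_j=(x_j,f(x_j))$. Transcendence degrees formed with the $p_j$ do not change when the indices are permuted. Define $r_j$ for $j\ge0$ by
$$1+r_j=\td\bigl(\C(p_1,\dots,p_{j+1})/\C(p_1,\dots,p_j)\bigr).$$
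Then $N\ge r_0\ge r_1\ge\dots\ge0$. By Lemma \ref{interp}, applied to $C\times X$, we have $r_g<N$. Let $k\ge g$ be minimal with $r_k=r_{k+1}$, and put $m=N-r_k$. The numbers $r_j-r_k$ are at most $m$ for $j<g$. For $g\le j\le k$ they decrease strictly and are at most $m-1$. Hence
\begin{equation}\label{sum}
\sum_{j=0}^k(r_j-r_k)\le gm+\binom m2 .
\end{equation}

Let $K$ be the algebraic closure of $\C(p_1,\dots,p_{k+1})$. For $1\le j\le k+1$ define $K_j$ in the same way with $p_j$ left out, and put $K_0=K_1\cap\dots\cap K_{k+1}$. This field is algebraically closed. Let $Y\subseteq C\times X$ be the locus of $p_{k+2}$ over $K$. It has dimension $1+r_{k+1}$, that is, codimension $m$. The locus of $p_{k+2}$ over $K_j$ contains $Y$ and has dimension $1+r_k$, so it equals $Y$. Thus the Hilbert point of $Y$ is rational over every $K_j$, and $Y$ is defined over $K_0$.

Since $x_{k+2}$ is generic over $K(f)$, the whole graph of $f$ lies in $Y$. In particular $p_j\in Y$ for all $j$. For $j\le k+1$ the point $p_j$ has transcendence degree $1+r_k=\dim Y$ over $K_j$, and $K_j$ contains $K_0(p_1,\dots,p_{j-1})$. So $(p_1,\dots,p_{k+1})$ is a generic point of $Y^{k+1}$ over $K_0$. It follows that
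\begin{equation}\label{td}
\td(K_0/\C)=\sum_{j=0}^k(1+r_j)-(k+1)(1+r_k)=\sum_{j=0}^k(r_j-r_k).
\end{equation}

Let $Z'$ be the locus of $f$ over $K_0$. Then
\begin{equation}\label{dimZ}
\dim Z\le\dim Z'+\td(K_0/\C).
\end{equation}
We now work over $K_0$. The graphs of the members of $Z'$ lie in $Y$, and $Z'\times C^{k+1}\to Y^{k+1}$ is dominant. After shrinking $Z'$, its members lift to a family of sections of a resolution $\widetilde Y$, all meeting the open set where $\widetilde Y\to Y$ is an isomorphism. As $k\ge g$, Lemma \ref{interp} gives $H^1(\cN)=0$ for the normal bundle of a general one. By Lemma \ref{frob},
$$\dim Z'\le h^0(\cN)=\deg\cN+(N-m)(1-g)\le\kappa^m(\beta)+(N-m)(1-g).$$
Combining this with \eqref{sum}, \eqref{td} and \eqref{dimZ} proves the lemma.
\end{proof}

\begin{prop}\label{upper}
For every effective class $\beta$,
$$\dim Q_\beta^{\ob}\le\chi(\beta)-\min_{X_w\ne X}\Bigl(\delta_w(\beta)-(2g-1)m_w-\binom{m_w}2\Bigr).$$
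\end{prop}

\begin{proof}
Consider the quasimaps $(f,E)$ with $f$ in a given component of the locus of obstructed maps of class $\beta'\preceq\beta$. By Lemma \ref{sweep} there are $m$ and $w$ with $1\le m\le m_w$ such that these quasimaps form a set of dimension at most
$$\kappa_w(\beta')+|\beta-\beta'|+N(1-g)+(2g-1)m+\binom m2 .$$
Now apply \eqref{mono} and replace $m$ by $m_w$.
\end{proof}

\section{Irreducibility of $Q_\beta$ and $M_{g,n}(X,\beta)$}

Our plan is to add base points until two given quasimaps lie on one main component, and then to remove these base points again. The first step needs no bound on $\beta$.

\begin{lem}\label{join}
Assume $d_\alpha>0$ for all $\alpha\in\Sigma$.
\begin{enumerate}
\item $Q_{k\beta}$ has a main component for all large integers $k$.
\item Let $q_0\in Q_\beta$ and $q_1\in Q_\beta^{\un}$. There are an integer $k\ge1$ and a base divisor $E$ of class $(k-1)\beta$ such that $q_0+E$ and $q_1+E$ lie on a common main component of $Q_{k\beta}$.
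\end{enumerate}
\end{lem}

\begin{proof}
Every class is $\preceq k\beta$ for large $k$. So for (1) it suffices to find one unobstructed map. Fix a space of rational functions on $C$ of dimension $g+1$, and consider the maps to the big cell $\A^N\subseteq X$ whose coordinates lie in this space. They can take any given values at $g+1$ general points. By Lemma \ref{interp} the general one is unobstructed.

For (2) write $q_i=(f_i,E_i)$. Choose a translate $\A^N$ of the big cell which meets both images, and put $f_t=(1-t)f_0+tf_1$. The rational map $C\times\A^1\dashrightarrow X$ so obtained is defined outside a finite set. For general $t$ it therefore gives a family of morphisms of some class $\beta'$. This family extends to a morphism $\A^1\to Q_{\beta'}$. Evaluating at a general point of $C$ shows that its values at $0$ and $1$ have the form $(f_0,E_0')$ and $(f_1,E_1')$.

Add to the whole family the base divisor $E_0+E''$, where $E''$ is chosen to make the total class a multiple $k\beta$. Put $E=E_0'+E''$. We obtain an irreducible subset of $Q_{k\beta}$ which contains $q_0+E$ and a point with underlying map $f_1$. The latter point is unobstructed, so the subset lies in a main component. The points of $Q_{k\beta}$ with underlying map $f_1$ form a connected subset of $Q_{k\beta}^{\un}$. So the same main component contains $q_1+E$.
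\end{proof}

The second step is where the size of the obstructed locus matters.

\begin{lem}\label{descend}
Assume $\dim Q_\beta^{\ob}<\chi(\beta)-N$. Let $\alpha\in\Sigma$ and $x\in C$, and let $\iota:Q_\beta\to Q_{\beta+e_\alpha}$ be the map which adds $x$ to $E_\alpha$. If $Z$ is a main component of $Q_{\beta+e_\alpha}$, then $\iota^{-1}(Z)$ is non-empty and is contained in one main component of $Q_\beta$.
\end{lem}

\begin{proof}
Let $\pi:Z\to H_\alpha$ be the projection, where $H_\alpha$ is now formed with degree $d_\alpha+1$. The universal inclusion gives a section of $V_\alpha\otimes\cL_x$, and $\iota$ is a homeomorphism onto the zero set of this section in $Q_{\beta+e_\alpha}$. On $Q_{\beta+e_\alpha}$ the section takes values in the affine cone over $G/P_\alpha$. Choose a linear map $V_\alpha\to\C^{N_\alpha+1}$ whose kernel meets this cone only in $0$. This identifies $\iota^{-1}(Z)$ with the preimage in $Z$ of the zero set of $r=N_\alpha+1$ sections of $\cL_x$, which is ample by \ref{ample}.

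We claim that $\dim\pi(Z)>r$. The set $\pi(Z)$ is $G$-stable, and by Lemma \ref{good} it contains a non-constant map $C\to G/P_\alpha$. If $N_\alpha=1$, the orbit of this map has dimension $3$. Otherwise $\alpha$ has a neighbour $\alpha'$ in the Dynkin diagram. Any $P_\alpha$-stable Schubert variety of positive dimension in $G/P_\alpha$ then contains the Schubert surface of $s_{\alpha'}s_\alpha$. So the $G$-orbit of any pair of distinct points of $G/P_\alpha$ has dimension at least $N_\alpha+2$. Evaluating the map at two points proves the claim.

Since $c_\alpha\ge2$ and $N_\alpha\le N$, we have
$$\dim Z-r-1=\chi(\beta)+c_\alpha-N_\alpha-2\ge\chi(\beta)-N .$$
By Lemma \ref{conn}, the set $\iota^{-1}(Z)\cap Q_\beta^{\un}$ is non-empty, connected and dense in $\iota^{-1}(Z)$. It lies in one connected component of $Q_\beta^{\un}$, and the lemma follows.
\end{proof}

We can now prove the main result.

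\begin{thm}\label{main}
Let $X=G/P$ be a complex flag variety of dimension $N\ge1$, let $\beta\in A_1(X)$ be effective, and let $C$ be any smooth connected projective curve of genus $g\ge1$.
\begin{enumerate}
\item Assume $\sigma(\beta)\ge2g+2N$. Then $Q_\beta$ is irreducible of dimension $\chi(\beta)$. The scheme $\Mor_\beta(C,X)$ is a non-empty, irreducible and normal local complete intersection of the same dimension. For every $n\ge0$, the space $M_{g,n}(X,\beta)$ is irreducible of dimension $\chi(\beta)+3g-3+n$.
\item Assume $\sigma(\beta)<g-N^2$. Then $\dim Q_\beta>\chi(\beta)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{est} all $d_\alpha$ are positive. Call an integral class $\beta'$ \emph{admissible} if
$$t\beta-\sum e_\alpha\preceq\beta'\preceq t\beta\qquad\text{for some real }t\ge1 .$$
For such a class and $X_w\ne X$, \eqref{mono} and \eqref{mukai} give
$$\delta_w(\beta')\ge\delta_w(t\beta)-c_1(t\beta-\beta')+|t\beta-\beta'|\ge(2g+2N)m_w-N .$$
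For $1\le m\le N$ we have $(2N+1)m-\binom m2\ge2N+1$. So Proposition \ref{upper} gives $\dim Q_{\beta'}^{\ob}\le\chi(\beta')-N-1$. Thus Lemma \ref{descend} applies to every admissible class.

Let $k\ge1$ be an integer. Round $t\beta$ down for $1\le t\le k$, and raise one coordinate at a time when several jump together. This joins $\beta$ to $k\beta$ by a chain of admissible classes, in which each step adds one $e_\alpha$. For any base divisor $E$ of class $(k-1)\beta$, the map $q\mapsto q+E$ from $Q_\beta$ to $Q_{k\beta}$ is a composite of maps $\iota$ along this chain.

We apply Lemma \ref{descend} repeatedly, going down the chain. First, by Lemma \ref{join}(1), it shows that $Q_\beta$ has a main component $Z$. Secondly, it shows that the preimage under $q\mapsto q+E$ of any main component of $Q_{k\beta}$ lies in one main component of $Q_\beta$.

Fix an unobstructed point $q_1\in Z$, and let $q_0\in Q_\beta$ be arbitrary. By Lemma \ref{join}(2) and what we have just shown, $q_0$ and $q_1$ lie on a common main component. The only main component through $q_1$ is $Z$. Hence $Q_\beta=Z$.

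By Lemma \ref{good}, $\Mor_\beta(C,X)$ is dense in $Q_\beta$ and has dimension $\chi(\beta)$. By \ref{def} it is then a local complete intersection. It is smooth outside the obstructed locus, which has codimension at least $N+1\ge2$. So it is normal.

Finally, the stack underlying $M_{g,n}(X,\beta)$ maps to the smooth irreducible stack of smooth $n$-pointed curves of genus $g$, which has dimension $3g-3+n$. We have shown that all fibres are irreducible of dimension $\chi(\beta)$. Every component of the source has dimension at least $\chi(\beta)+3g-3+n$ \cite[II.1.7]{Ko}. So every component dominates the base and contains the general fibre, and there is only one component.

(2) Choose $X_w\ne X$ with $\delta_w(\beta)=\sigma(\beta)m_w$. Then
$$(g-1)m_w-\delta_w(\beta)>(N^2-1)m_w\ge N(N-1),$$
and Proposition \ref{lower} applies.
\end{proof}

\begin{rem}\label{sharp}
Both coefficients of $g$ in Theorem \ref{main} are optimal, even if the additive terms may depend arbitrarily on $X$. Take $X=\PP^N$, so that $\sigma(d)=d$.

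If $C$ is hyperelliptic and $d$ is even, the maps which factor through the double cover form a family of dimension $(N+1)d/2+N$. This exceeds $\chi(d)$ whenever $d<2gN/(N+1)$. As $N$ is arbitrary, the coefficient $2$ in (1) cannot be lowered.

If $C$ is general and $d\ge g+N$, the line bundles of degree $d$ with $h^1=j>0$ have codimension at least $j(d-g+1+j)>j(N+1)$, by the Brill--Noether theorem \cite[V.1]{ACGH}. Over them the fibre dimension of $Q_d\to\operatorname{Pic}^dC$ goes up by $j(N+1)$. So $\dim Q_d=\chi(d)$, and the coefficient $1$ in (2) cannot be raised.
\end{rem}

\begin{cor}
If $d_\alpha\ge2(g+N)\dim G/P_\alpha$ for all $\alpha\in\Sigma$, then the conclusions of Theorem \ref{main}(1) hold. In particular, exactly one component of $\overline M_{g,n}(X,\beta)$ contains maps with smooth domain.
\end{cor}

\begin{proof}
By Lemma \ref{est} we have $\sigma(\beta)\ge2g+2N$.
\end{proof}

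In Picard number one the lower bound is already visible on maps without base points.

\begin{cor}
Let $X\ne\PP^1$ have Picard number one, and put $a(X)=1/\sigma(1)$. Let $d(X,g)$ be the least positive integer such that $\Mor_d(C,X)$ is irreducible of the expected dimension for all $d\ge d(X,g)$ and all curves $C$ of genus $g$. Then
$$a(X)(g-1)-12<d(X,g)\le\lceil2a(X)(g+N)\rceil .$$
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{main}(1). Let $c=c_1(1)$. The ratio $\delta_w(1)/m_w$ equals $(c-1)/N$ for the point and $(c-2)/(N-1)$ for the Schubert curve. By \eqref{mukai} the second is not larger than the first. So the minimum defining $\sigma$ is attained at some $X_w$ of positive dimension.

In \eqref{obj} every $\mu_\gamma$ has a positive coefficient, and there is a single linear constraint. Hence there is $\gamma\in R(w)$ with $\kappa_w(k)=h(\gamma)+1$, where $k=|[\gamma]|$. As $k$ is a coefficient of a coroot, $k\le6$.

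By Lemma \ref{exist} there is a map $\PP^1\to\widetilde X_w$ with $\mu_\gamma=1$ and all other multiplicities zero. Take for $C$ a double cover of $\PP^1$. For every even $e>0$ we can compose this map with a map $C\to\PP^1$ of degree $e$. By \ref{def} and \eqref{bs}, deforming the composite gives a family of maps to $X$ of degree $d=ke$ and of dimension at least
$$\kappa_w(d)+(N-m_w)(1-g)=\chi(d)+m_w\Bigl(g-1-\frac d{a(X)}\Bigr).$$
So the dimension is larger than expected for every positive multiple $d$ of $2k$ below $a(X)(g-1)$. Since $2k\le12$, this gives the lower bound.
\end{proof}

\end{document}
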